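\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Str}{Str}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sym}{S_\infty}
\newcommand{\Lwow}{\mathcal{L}_{\omega_1,\omega}}
\newcommand{\Lww}{\mathcal{L}_{\omega,\omega}}
\newcommand{\llrr}[1]{\llbracket #1\rrbracket}
\newcommand{\ii}{{\bar\imath}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title[Invariant measures via random walks]{Invariant measures via random walks\\ on a countable model}
\author{Claude}
\date{Autonomous unpublished manuscript}

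\begin{abstract}
Ackerman, Freer, and Patel showed that a countable theory of $\Lwow$ admits an
$\sym$-invariant probability measure exactly when it has a completion, in a
countable fragment, with trivial definable closure. We give a short proof of
their theorem. The measure is obtained by running independent random walks on
one countable model and recording which formulas eventually hold of their
positions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which theories have a random model whose distribution does not depend on the
names of its elements? Gaifman \cite{Gai64} raised this question in 1964. He
showed that every countable first-order theory has such a model if distinct
names are allowed to denote equal elements, and that some theories have none if
they are not.

Petrov and Vershik \cite{PV10} constructed invariant measures on the Henson
graphs by sampling from graphs of size continuum. Ackerman, Freer, and Patel
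\cite{AFP16} extended this method and determined which isomorphism classes of
countable structures carry an invariant measure. In \cite{AFP17} they answered
Gaifman's question for countable languages and domains, and did so for all
countable theories of $\Lwow$. Their proof passes to a Morleyized language,
builds an inverse system of finite measured structures by interleaving four
kinds of step, and samples from the limit. Related inverse limits appear in
\cite{AFNP16} and \cite{AFKrP17}.

Two other constructions are close to the present one. Marks \cite{Marks} gave a
Baire category proof of the theorem of \cite{AFP16}. From a countable
relational structure with trivial group-theoretic definable closure, he obtains
a Borel structure on $\omega^\omega$ in which every countable dense set induces
a copy of the given structure. Baldwin and Laskowski
\cite[Theorem~6.1.4]{BL19} use a Henkin construction, over a partial order of
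commitments indexed by finite antichains, to turn a model with trivial
first-order definable closure into a model on $2^\omega\times\omega$. Its
non-degenerate definable sets have positive measure, and it can be made to omit
countably many types omitted by the original model.

The theorem for theories goes beyond the one for isomorphism classes. For
example, let $\Sigma$ say that any two distinct elements differ on one of the
unary predicates $P_0,P_1,\dots$. Independent fair coins give an invariant
measure on the models of $\Sigma$. Yet all these models are rigid, so none of
their isomorphism classes carries an invariant measure. See \cite{AFNP16} and
\cite{AFKrP17} for more on this phenomenon.

\subsection{Main result}
We give a new proof of the main theorem of \cite{AFP17}. The terminology is
recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem~1.1]{AFP17}}]\label{main}
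For a countable language $L$ and a countable set $\Sigma$ of sentences of
$\Lwow(L)$, the following conditions are equivalent.
\begin{enumerate}
\item Some $\sym$-invariant probability measure on $\Str_L$ gives measure $1$
to the models of $\Sigma$.
\item Some ergodic $\sym$-invariant probability measure on $\Str_L$ gives
measure $1$ to the models of $\Sigma$.
\item For some countable fragment $A$, the set $\Sigma$ is contained in a
complete $A$-theory with trivial $A$-definable closure.
\item For every countable fragment $A\supseteq\Sigma$, the set $\Sigma$ is
contained in a complete $A$-theory with trivial $A$-definable closure.
\end{enumerate}
\end{theorem}

Gaifman's question concerns the first-order case.

\begin{theorem}[{\cite[Theorem~1.2]{AFP17}}]\label{main-FO}
A set of first-order sentences in a countable language $L$ admits an invariant
measure if and only if it is contained in a complete first-order theory with
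trivial $\Lww(L)$-definable closure.
\end{theorem}

The hard implication is from (3) to (2), and the construction is as follows.
Drop infinitely many particles independently onto a countable model $\M$. At
each step one point of $\M$ is called. Each particle at that point tosses a
coin, and on heads moves to another point that a large finite set of formulas
cannot tell from the first. Any two particles eventually part, and every
formula eventually has a constant truth value along any tuple of particles.
These eventual truth values make the particles into the required random model.

Several ingredients come from earlier work. Splitting points and then sampling
independently is the strategy of \cite{PV10}, \cite{AFP16}, \cite{AFNP16}, and
\cite{AFP17}. Splitting one point at a time occurs in \cite{BL19}, and our
Lemma~\ref{persist} is a counterpart of the asymptotic similarity studied
there, which goes back to Shelah. Proposition~\ref{truth} follows the pattern
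of {\L}o\'s's theorem and the Tarski--Vaught test. The ergodicity of measures
obtained by independent sampling is known \cite[Proposition~2.24]{AFKP17}, and
Proposition~\ref{necessary} is the counting argument of
\cite[Theorem~4.1]{AFP16}.

The simplification comes from keeping the whole of $\M$ occupied by particles
at all times. Witnesses are then already present and never have to be added,
so the only object built by recursion is one increasing sequence of integers.
We need no Morleyization, no duplication of tuples, no partial order of
conditions, no inverse limit, and no ergodic decomposition. The only results we
quote are the L\"owenheim--Skolem theorem and the Hewitt--Savage zero--one law.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes definitions. In Section~\ref{sec:walks} we
define the walks, and in Section~\ref{sec:existence} we show that they yield an
ergodic structure with the desired theory. Section~\ref{sec:nonexistence}
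treats the converse, and Section~\ref{sec:classification} deduces
Theorems~\ref{main} and~\ref{main-FO}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $L$ is a countable language, which may contain function and
constant symbols. Structures are nonempty. Formulas of $\Lwow(L)$ have finitely
many free variables and are built from atomic formulas by $\neg$, $\exists$,
and finite or countable conjunction. The other operations are abbreviations.

\subsection{The logic action and ergodic structures}
Let $\Str_L$ be the set of $L$-structures with underlying set $\Nats$. For a
formula $\varphi$ and a tuple $\bar a$ from $\Nats$, let
$\llrr{\varphi(\bar a)}$ be the set of members of $\Str_L$ that satisfy
$\varphi(\bar a)$. The Borel $\sigma$-algebra is generated by these sets for
atomic $\varphi$. By induction on formulas, it contains them for all
$\varphi\in\Lwow(L)$.

The group $\sym$ of permutations of $\Nats$ acts on $\Str_L$ by relabeling. An
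\defn{invariant measure} is a Borel probability measure $\mu$ preserved by this
action. It is \defn{ergodic}, or an \defn{ergodic structure}, if
$\mu(B)\in\{0,1\}$ whenever $B$ is Borel and $\mu(B\mathbin{\triangle}gB)=0$
for all $g\in\sym$. A countable set of sentences \defn{admits} $\mu$ if its
models have $\mu$-measure $1$.

We use the Hewitt--Savage zero--one law \cite{HS55}: in a countably infinite
power of a probability space, a measurable set that is invariant under all
finitely supported permutations of the coordinates has measure $0$ or $1$.

\subsection{Fragments and definable closure}\label{sub:dcl}
A \defn{fragment} is a set $A\subseteq\Lwow(L)$ that contains the atomic
formulas and is closed under subformulas, finite Boolean operations, and
quantification. Up to logical equivalence, $A$ is also closed under renaming
and identifying free variables, since $\varphi(\bar z)$ is equivalent to
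$(\exists\bar x)(\bar x=\bar z\wedge\varphi(\bar x))$ when $\bar z$ is disjoint
from $\bar x$.

A \defn{complete $A$-theory} is a set of sentences of $A$ that has a model and
entails each sentence of $A$ or its negation. We use the L\"owenheim--Skolem
theorem in the following form \cite{Kei71}: a countable set of sentences of
$\Lwow(L)$ that has a model has a countable model.

\begin{definition}\label{def:dcl}
A structure $\M$ has \defn{trivial $A$-definable closure} if, whenever
$\varphi(\bar x,y)\in A$ and $b$ is the only solution in $\M$ of
$\varphi(\bar a,y)$, the element $b$ is an entry of $\bar a$. A complete
$A$-theory has trivial $A$-definable closure if all of its models do.
\end{definition}

In \cite{AFP17}, only formulas $\varphi$ that define a total function of
$\bar x$ are considered. This gives the same notion. There is no difference if
$\bar x$ is empty, and otherwise we may modify $\varphi$ to say $y=x_1$
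wherever $(\exists^{=1}y)\,\varphi(\bar x,y)$ fails.

A structure with trivial $A$-definable closure is infinite, because a point of
a finite structure is defined by being different from all the others. Also,
Definition~\ref{def:dcl} is expressed by the sentences
\[
(\forall\bar x,y)\Bigl((\forall z)\bigl(\varphi(\bar x,z)\leftrightarrow z=y\bigr)
\to\bigvee_{\ell} y=x_\ell\Bigr)\qquad(\varphi\in A),
\]
each equivalent to a sentence of $A$. So if $\M$ has trivial $A$-definable
closure, then so does the complete $A$-theory of $\M$.

\section{Random walks on a countable model}\label{sec:walks}

In this section and the next, fix a countable fragment
$A=\{\varphi_0,\varphi_1,\dots\}$ and a structure $\M\in\Str_L$ with trivial
$A$-definable closure.

\subsection{Duplicates and witnesses}
An \defn{instance} $\varphi(\bar a)$ is a formula $\varphi\in A$ together with
an assignment $\bar a$ of elements of $\M$ to its free variables. We call it
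true or false according to its value in $\M$. Let $I_k$ be the finite set of
instances $\varphi_j(\bar a)$ in which $j$ and all entries of $\bar a$ are at
most $k$.

\begin{lemma}\label{duplicate}
For all $b\le k$ there is a $c>k$ such that replacing every occurrence of $b$
by $c$ preserves the truth value of each instance in $I_k$.
\end{lemma}

\begin{proof}
Let $\bar e$ list $\{0,\dots,k\}\setminus\{b\}$. Form the conjunction of the
true instances in $I_k$, the negations of the false ones, and the statements
$b\ne e$ for $e$ in $\bar e$. This can be written as $\theta(\bar e,b)$ with
$\theta(\bar x,y)\in A$. Since $b$ is a solution of $\theta(\bar e,y)$ outside
$\bar e$, there is a second solution $c$. It is neither $b$ nor an entry of
$\bar e$, so $c>k$.
\end{proof}

As $I_k$ is finite and $A$ is closed under subformulas, we may choose
$w(k)\ge k$ so large that the following hold.
\begin{enumerate}
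\item[(W1)] Each false conjunction in $I_k$ has a false conjunct in $I_{w(k)}$.
\item[(W2)] For each true instance $(\exists y)\,\psi(\bar a,y)$ in $I_k$, there
is a true instance $\psi(\bar a,d)$ in $I_{w(k)}$.
\end{enumerate}

Let $b_0,b_1,b_2,\dots$ be the sequence $0,\ 0,1,\ 0,1,2,\ \dots$, so that
$b_n\le n$ and every natural number occurs infinitely often. Set $c_0=0$. Given
$c_n$, put $k_n=w(c_n)$, and let $c_{n+1}$ be given by Lemma~\ref{duplicate}
for $b=b_n$ and $k=k_n$. The lemma applies at every step because, inductively,
\[
b_n\le n\le c_n\le k_n<c_{n+1}.
\]

\subsection{The walks}
For each $i\in\Nats$, let $\xi_i$ consist of a starting point $X_i(0)$, equal
to $d\in\Nats$ with probability $2^{-d-1}$, and fair coins
$\varepsilon_i(0),\varepsilon_i(1),\ldots\in\{0,1\}$. All these choices are
independent. Write $\Prob$ for the law of the i.i.d.\ sequence
$(\xi_i)_{i\in\Nats}$. Define the $i$th \defn{walk} by
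\[
X_i(n+1)=
\begin{cases}
c_{n+1}&\text{if $X_i(n)=b_n$ and $\varepsilon_i(n)=1$,}\\
X_i(n)&\text{otherwise.}
\end{cases}
\]

For a tuple $\ii=(i_1,\dots,i_r)$ of indices, possibly with repetitions, put
$X_\ii(n)=(X_{i_1}(n),\dots,X_{i_r}(n))$. Call $\ii$ \defn{separated at time
$n$} if $X_i(n)\neq X_j(n)$ whenever $i\ne j$ both occur in $\ii$. We use
\defn{eventually} to mean ``for all sufficiently large $n$''. Since
$X_i(n)\le\max(X_i(0),c_n)$ and $c_n\to\infty$, for every $\varphi\in A$ and
every $\ii$ we have
\begin{equation}\label{window}
\varphi(X_\ii(n))\in I_{c_n}\subseteq I_{k_n}\quad\text{eventually.}
\end{equation}

\begin{lemma}\label{persist}
Suppose that $\ii$ is separated at time $n$ and that
$\varphi(X_\ii(n))\in I_{k_n}$. Then for all $m\ge n$, the tuple $\ii$ is
separated at time $m$, and $\varphi(X_\ii(m))$ has the same truth value as
$\varphi(X_\ii(n))$.
\end{lemma}

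\begin{proof}
At most one of the walks indexed by $\ii$ is at $b_n$ at time $n$, and no other
can move. So $X_\ii(n+1)$ either equals $X_\ii(n)$ or is obtained from it by
replacing every occurrence of $b_n$ by $c_{n+1}$. By the choice of $c_{n+1}$,
the truth value is unchanged. Since $k_n<c_{n+1}\le k_{n+1}$, both hypotheses
hold again at time $n+1$, and the result follows by induction.
\end{proof}

\begin{lemma}\label{good}
Almost surely, both of the following hold.
\begin{enumerate}
\item[(a)] For all $n,d\in\Nats$ there is an $i$ with $X_i(n)=d$.
\item[(b)] For all $i\neq j$, eventually $X_i(n)\ne X_j(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are only countably many requirements, so we treat each separately.

(a) Independently for each $i$, with probability $2^{-d-1}2^{-n}>0$, the $i$th
walk starts at $d$ and its first $n$ coins are $0$.

(b) The set $S=\{n: X_i(n)=b_n\}$ is infinite. Otherwise $X_i$ would eventually
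rest at a point that occurs only finitely often among the $b_n$. The set $S$
and the coins $\varepsilon_i(n)$ depend only on $\xi_i$, which is independent
of $\xi_j$. So almost surely $\varepsilon_j(n)\ne\varepsilon_i(n)$ for
infinitely many $n\in S$. For each such $n$, the two walks differ at time $n$
or at time $n+1$. Hence they differ at arbitrarily late times. By
\eqref{window} and Lemma~\ref{persist}, applied to the formula $x=y$, they
eventually stay apart.
\end{proof}

\section{Existence of ergodic structures}\label{sec:existence}

We now turn the walks into a structure. Let $G$ be the event of probability $1$
on which (a) and (b) of Lemma~\ref{good} hold, and fix an outcome in $G$. Every
tuple $\ii$ is eventually separated. So by \eqref{window} and
Lemma~\ref{persist},
\begin{equation}\label{constant}
\text{the truth value of $\varphi(X_\ii(n))$ is eventually constant}
\end{equation}
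for all $\varphi\in A$ and all $\ii$.

Define $\N\in\Str_L$ as follows, for relation symbols $R$ and function symbols
$f$:
\begin{align*}
\N\models R(\ii)&\iff \M\models R(X_\ii(n))\text{ eventually},\\
f^\N(\ii)=j&\iff f^\M(X_\ii(n))=X_j(n)\text{ eventually}.
\end{align*}
The second clause does define a function. By trivial definable closure,
$f^\M(\bar a)$ is always an entry of $\bar a$; in particular, $L$ has no
constant symbols. So some entry $j$ of $\ii$ satisfies the equation on the
right infinitely often, and hence eventually by \eqref{constant}. By (b), no
other index does.

\begin{proposition}\label{truth}
For every $\varphi\in A$ and every $\ii$,
\[
\N\models\varphi(\ii)\iff\M\models\varphi(X_\ii(n))\text{ eventually}.
\]
\end{proposition}

\begin{proof}
We use induction on $\varphi$. For each term $t$, induction on $t$ shows that
eventually $t^\M(X_\ii(n))=X_j(n)$, where $j=t^\N(\ii)$. The atomic case
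follows, using (b) for equality. The case of negation follows from
\eqref{constant}.

For the remaining cases, fix $n$ so large that $\ii$ is separated at time $n$
and $\varphi(X_\ii(n))\in I_{c_n}$. By Lemma~\ref{persist}, this instance
already has its eventual truth value. Recall that $w(c_n)=k_n$.

Suppose that $\varphi$ is a conjunction. If it is eventually true, then so is
each conjunct, and $\N\models\varphi(\ii)$ by induction. Otherwise
$\varphi(X_\ii(n))$ is false, and by (W1) it has a false conjunct in $I_{k_n}$.
By Lemma~\ref{persist}, applied to the corresponding subtuple of $\ii$, that
conjunct is false at all later times. By induction it fails in $\N$, and hence
so does $\varphi(\ii)$.

Suppose that $\varphi$ is $(\exists y)\,\psi$. If $\N\models\psi(\ii,j)$ for
some $j$, then by induction $\psi(X_\ii(m),X_j(m))$ is true for all large $m$,
so $\varphi$ is eventually true. Conversely, suppose that $\varphi(X_\ii(n))$
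is true. By (W2) there is a true instance $\psi(X_\ii(n),d)\in I_{k_n}$. Use
(a) to choose $j$ with $X_j(n)=d$, taking $j$ from $\ii$ if possible. Then
$(\ii,j)$ is separated at time $n$. By Lemma~\ref{persist}, the instance
$\psi(X_\ii(m),X_j(m))$ is true for all $m\ge n$, and so
$\N\models\psi(\ii,j)$ by induction.
\end{proof}

\begin{proposition}\label{sufficient}
There is an ergodic structure $\mu$ such that $\mu$-almost every member of
$\Str_L$ satisfies the same sentences of $A$ as $\M$.
\end{proposition}

\begin{proof}
Let $F\colon G\to\Str_L$ send $(\xi_i)_{i\in\Nats}$ to $\N$. By
Proposition~\ref{truth}, the preimage of $\llrr{\varphi(\ii)}$ for
$\varphi\in A$ is
\[
G\cap\bigcup_{n}\bigcap_{m\ge n}\bigl\{\M\models\varphi(X_\ii(m))\bigr\},
\]
so $F$ is measurable. Let $\mu$ be the distribution of $F$. The same
proposition, applied to sentences, shows that $\mu$ is concentrated as claimed.

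Permuting the $\xi_i$ preserves $\Prob$ and $G$, and relabels $\N$ by the same
permutation. Hence $\mu$ is invariant. Now suppose that $B$ is Borel and that
$\mu(B\mathbin{\triangle}gB)=0$ for all $g\in\sym$. Let $B'$ be the union of
the sets $gB$ over the countably many finitely supported $g$. Then
$\mu(B)=\mu(B')$, and $F^{-1}(B')$ is invariant under finitely supported
permutations of the $\xi_i$. By the Hewitt--Savage law, $\mu(B)\in\{0,1\}$.
\end{proof}

This includes the existence half of the theorem of \cite{AFP16}. Suppose that
the pointwise stabilizer of each finite set in the automorphism group of $\M$
fixes no other point. Then $\M$ has trivial $A$-definable closure for every
$A$. If $A$ contains a Scott sentence of $\M$, then $\mu$ is concentrated on
the isomorphism class of $\M$.

\section{Non-existence of invariant measures}\label{sec:nonexistence}

We next show that no invariant measure gives positive mass to the structures
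with non-trivial definable closure. Ergodicity is not needed for this.

\begin{proposition}\label{necessary}
Let $\mu$ be an invariant measure and $A$ a countable fragment. Then
$\mu$-almost every member of $\Str_L$ has trivial $A$-definable closure.
\end{proposition}

\begin{proof}
Fix $\varphi(\bar x,y)\in A$ and a tuple $\bar a$ from $\Nats$. For $b$ outside
$\bar a$, let $E_b$ be the Borel set of structures in which $b$ is the only
solution of $\varphi(\bar a,y)$. These infinitely many sets are pairwise
disjoint. They have equal measure, because the transposition of $b$ and $b'$
carries $E_b$ onto $E_{b'}$. So they are all null. The structures with
non-trivial $A$-definable closure form the union of these sets over the
countably many choices of $\varphi$, $\bar a$, and $b$.
\end{proof}

\section{Classification of theories admitting an invariant measure}
\label{sec:classification}

It remains to combine Propositions~\ref{sufficient} and~\ref{necessary}.

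\begin{proof}[Proof of Theorem~\ref{main}]
Condition (2) implies (1) trivially. Condition (4) implies (3) because $\Sigma$
generates a countable fragment.

Assume (1), and let $A\supseteq\Sigma$ be a countable fragment. By
Proposition~\ref{necessary}, some model of $\Sigma$ has trivial $A$-definable
closure. The set of sentences of $A$ true in this model is a complete
$A$-theory containing $\Sigma$, and it has trivial $A$-definable closure by
\S\ref{sub:dcl}. So (4) holds.

Assume (3), witnessed by a fragment $A$ and a complete $A$-theory
$T\supseteq\Sigma$. By the L\"owenheim--Skolem theorem, $T$ has a countable
model $\M$. This model has trivial $A$-definable closure, so it is infinite,
and we may take its underlying set to be $\Nats$.
Proposition~\ref{sufficient} gives an ergodic structure concentrated on the
models of $T$, and hence on the models of $\Sigma$. So (2) holds.
\end{proof}

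\begin{proof}[Proof of Theorem~\ref{main-FO}]
Take $A=\Lww(L)$ in the implications from (1) to (4) and from (3) to (1) of
Theorem~\ref{main}.
\end{proof}

\end{document}
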